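\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Rotationally symmetric self shrinkers]{A short proof of compactness for rotationally symmetric self shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Mramor's theorem that the closed embedded rotationally symmetric self shrinkers of entropy at most $\Lambda<2$ form a compact set, and that some rotationally symmetric shrinking donut has least entropy. The entropy bound is not used. The second derivative test, applied to pairs of points, shows that the profile curve has an embedded collar of definite width. Integrating over this collar confines the curve to an explicit compact set.
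\end{abstract}
\maketitle

\section{Introduction}

A hypersurface $M^n\subset\R^{n+1}$ is a self shrinker if
\begin{equation}\label{se}
H=\tfrac12\langle X,\nu\rangle ,
\end{equation}
or equivalently if $\sqrt{-t}\,M$ moves by mean curvature. Such hypersurfaces appear when one blows up a singularity of the flow. The basic closed examples are the round sphere and Angenent's ``donuts'' \cite{Ang}, which are embedded, rotationally symmetric, diffeomorphic to $S^1\times S^{n-1}$, and exist for every $n\ge2$.

In $\R^3$, Colding and Minicozzi \cite{CM2} proved compactness for embedded shrinkers of bounded genus and area growth, and Sun and Wang \cite{SW} treated fixed genus. In all dimensions, Mramor \cite[Theorem 1.1]{Mr} proved compactness for closed embedded rotationally symmetric shrinkers of entropy at most $\Lambda<2$, and deduced that there is a donut of least entropy. Ma, Muhammad and M{\o}ller \cite{MMM} later removed the bound on the entropy. This note gives a short proof of the theorem in that stronger form.

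\begin{thm}\label{thm1}
Let $n\ge2$. The set $\Sigma(n)$ of closed embedded rotationally symmetric self shrinkers in $\R^{n+1}$ is compact in the $C^\infty$ topology. So is its subset $\Sigma(n,\Lambda)$ of shrinkers with entropy at most $\Lambda$, for every $\Lambda$. Among the donuts in $\Sigma(n)$ there is one of least entropy.
\end{thm}

Convexity survives smooth limits, so compactness for convex profile curves \cite[Theorem 1.2]{Mr} follows as well. The finiteness statements of \cite{Mr,MMM} are not discussed here.

The proof in \cite{Mr} blows up a degenerating sequence and uses the entropy bound to exclude catenoids and grim reapers. In \cite{MMM} the entropy is first bounded by means of Toponogov's theorem. A limit of profile curves is then identified through Kleene and M{\o}ller's classification \cite{KM} of all complete embedded examples, and the sphere, plane and cylinder are excluded as limits. Theorem \ref{thm1} also follows from recent preprints proving that the rotationally symmetric donut is unique: Duan \cite{Du} treats $n=2$, and Perdomo and Wei \cite{PW} treat all $n$ (see also \cite{Pe}). These start from \cite{KM}, prove a reflection symmetry, and then carry out a delicate shooting analysis.

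Our proof is a direct estimate, with no blowup and no classification of possible limits. The shrinker equation bounds the curvature of the profile curve on a certain explicit scale $w$. We show that the curve cannot return close to itself on this scale, so it has an embedded inner collar of width $w/4$. Since its total curvature is $2\pi$, the divergence theorem then gives
\begin{equation}\label{key}
\int_\gamma\Big(1+\frac1r\Big)\frac{ds}{100n+|\gamma|}\le80\pi ,
\end{equation}
where $r$ is the distance to the axis. The left side diverges logarithmically if $\gamma$ reaches toward infinity or toward the axis, and compactness follows.

This argument concerns donuts. The remaining shrinkers are covered by the following case of \cite[Theorem 2]{KM}, which is quoted in both \cite{Mr} and \cite{MMM}. So as not to rely on that classification, we reprove it with the same two-point inequality.

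\begin{thm}[Kleene--M{\o}ller]\label{thm2}
An element of $\Sigma(n)$ which meets its axis of rotation is the round sphere of radius $\sqrt{2n}$.
\end{thm}

Apart from textbook facts we quote two results. One is the existence of a donut in $\Sigma(n)$ \cite{Ang}, needed only for the last sentence of Theorem \ref{thm1}. The other, needed only for Theorem \ref{thm2}, is Huisken's theorem \cite[Theorem 4.1]{H1}: for $n\ge2$, a closed self shrinker with $H\ge0$ is the round sphere of radius $\sqrt{2n}$.

Several ingredients are borrowed. Minimizing over pairs of points goes back to Frankel \cite{Fr}, and yields chord-arc and noncollapsing estimates in the work of Huisken \cite{H2} and Andrews \cite{And}. Identity \eqref{GB} is the Gauss--Bonnet formula for Angenent's metric, which Drugan and Nguyen \cite{DN} used to construct donuts. Lemma \ref{sign} is a form of the known two-piece property \cite{KM,Br,NZ}; conformally changed distances are used for such properties by Naff and Zhu \cite{NZ}. The final step of Section \ref{spheres} follows \cite[Lemmas 2.2 and 2.3]{PW}. What appears to be new is the weighted chord-arc estimate of Lemma \ref{chord}, and its use to prove \eqref{key}.

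\section{Background on profile curves and a two-point inequality}

The entropy of a hypersurface \cite{CM1} is
\[
\lambda(M)=\sup_{X_0\in\R^{n+1},\ t_0>0}\ (4\pi t_0)^{-n/2}\int_M e^{-|X-X_0|^2/4t_0}\,d\mu .
\]
We use only that $\lambda$ is lower semicontinuous under smooth convergence of closed hypersurfaces. This holds because it is a supremum of continuous functionals.

Let $M\in\Sigma(n)$, so that $M$ is invariant under all rotations about some line. Then $M$ is connected and the line contains the origin.\footnote{The distance between two components would shrink along $\sqrt{-t}\,M$, contrary to the avoidance principle. If an isometry preserves $M$ and sends $0$ to $c$, then also $H=\frac12\langle X-c,\nu\rangle$, so $\langle c,\nu\rangle\equiv0$. Evaluating at a maximum of $\langle c,X\rangle$ on $M$ gives $c=0$.} Let $x$ be the coordinate along the line and $r$ the distance from it. Then $M$ is generated by a profile curve $\gamma=(x,r)$, of one of two kinds:
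\begin{itemize}
\item a simple closed curve in $\{r>0\}$, in which case $M$ is a donut;
\item a simple arc meeting $\{r=0\}$ orthogonally at its two endpoints, the \emph{poles}. Such an arc extends smoothly past the poles by reflection.
\end{itemize}

Primes denote derivatives in Euclidean arclength. Put $T=\gamma'$, $\nu=(r',-x')$ and $\rho=|\gamma|$, and define $\kappa$ by $\gamma''=-\kappa\nu$. Off the axis $H=\kappa-(n-1)x'/r$, so \eqref{se} becomes
\begin{equation}\label{ode}
\kappa=\langle\nabla f,\nu\rangle,\qquad f(x,r)=\frac{x^2+r^2}4-(n-1)\log r .
\end{equation}
For a function $u$ along $\gamma$ let $\cL u=u''-f'u'=e^{f}(e^{-f}u')'$. This operator does not depend on the direction of travel. Equation \eqref{ode} says that $\cL\gamma=-\nabla f$, and hence
\begin{equation}\label{L}
\cL x=-\frac x2,\qquad \cL r=\frac{n-1}r-\frac r2,\qquad \cL\rho^2=2n-\rho^2 .
\end{equation}

\begin{lem}\label{two}
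Let $p(s)$ and $q(t)$ be arclength parametrizations, each in either direction, of two pieces of $\gamma$ in $\{r>0\}$, and let $\Phi(s,t)$ be smooth. At a local minimum of $|p-q|^2-\Phi$,
\[
(\cL_s+\cL_t+2\partial_s\partial_t)\Phi\le 2|T_p-T_q|^2-|p-q|^2 .
\]
\end{lem}

\begin{proof}
Write $P=\cL_s+\cL_t+2\partial_s\partial_t$. This differs from $(\partial_s+\partial_t)^2$ by first order terms, so $P\Phi\le P|p-q|^2$ at the minimum. Since $\cL\gamma=-\nabla f$,
\[
P|p-q|^2=2|T_p-T_q|^2-2\langle p-q,\nabla f(p)-\nabla f(q)\rangle .
\]
The last inner product is at least $\frac12|p-q|^2$, because $D^2f\ge\frac12I$ on $\{r>0\}$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

In the three lemmas below, $\gamma$ is the profile curve of a donut in $\Sigma(n)$, oriented counterclockwise so that $\nu$ points outward. Our length scale is
\[
w=hk,\qquad\text{where}\qquad h=\frac r{1+r},\qquad k=\frac1{100n+\rho}.
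\]

\begin{lem}\label{weight}
Along $\gamma$ we have $|w'|\le\frac1{100}$, $\ w|\kappa|\le\frac12$, and
\begin{equation}\label{sub}
w\cL w+\tfrac12w^2>(w')^4 .
\end{equation}
\end{lem}

\begin{proof}
Note that $h\le\min\{1,r\}$, $|h'|\le1$ and $|k'|\le k^2$. Thus $|w'|\le2k\le\frac1{100}$. By \eqref{ode} we have $h|\kappa|\le\frac\rho2+n-1$, so $w|\kappa|\le\frac12$.

By \eqref{L}, $\cL h\ge(\frac1r-\frac r2)(1+r)^{-2}-2(1+r)^{-3}$. Therefore
\[
h\cL h+\tfrac12h^2\ge\frac{2-2r+r^3+r^4}{2(1+r)^4}\ge\frac{1+r^4}{3(1+r)^4}\ge\frac1{24},
\]
where the middle step uses $3r\le r^3+2$. Also by \eqref{L}, $\cL\rho\le n/\rho\le n/h$, so $\cL k\ge-k^2\cL\rho\ge-nk^2/h$. The product rule now gives
\begin{align*}
w\cL w+\tfrac12w^2&=k^2\big(h\cL h+\tfrac12h^2\big)+h^2k\cL k+2hkh'k'\\
&\ge k^2\Big(\frac1{24}-(n+2)k\Big)\ge\frac{k^2}{50},
\end{align*}
since $(n+2)k\le\frac1{50}$. On the other hand $(w')^4\le(2k)^2/100^2=k^2/2500$.
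\end{proof}

Next is the main estimate. Let $\ell(p,q)$ denote distance along $\gamma$.

\begin{lem}\label{chord}
For all $p,q\in\gamma$ we have $|p-q|\ge\frac12\min\{\ell(p,q),w(p)\}$.
\end{lem}

\begin{proof}
Within arclength $w(p)$ of $p$, Lemma \ref{weight} gives $w\ge\frac12w(p)$, and hence
\begin{equation}\label{curv}
|\kappa|\le1/w(p).
\end{equation}
There the tangent stays within angle $1$ of $T_p$. As $\cos1>\frac12$, it follows that
\begin{equation}\label{near}
|p-q|>\tfrac12\ell(p,q)\qquad\text{whenever }0<\ell(p,q)\le w(p).
\end{equation}

Suppose the lemma fails. Then the minimum $\eps$ of $|p-q|/w(p)$ over the compact set $\{\ell(p,q)\ge w(p)\}$ is less than $\frac12$. It is positive because $\gamma$ is simple. By \eqref{near} a minimizing pair has $\ell(p,q)>w(p)$, so it is an unconstrained local minimum of $|p-q|^2-\eps^2w(p)^2$.

Evaluate $w$ and its derivatives at $p$, and let $e=(p-q)/|p-q|$. The first derivative conditions are $\langle e,T_q\rangle=0$ and $\langle e,T_p\rangle=\eps w'$. Write $\eps w'=\sin\alpha$ with $|\alpha|<\frac\pi2$, and choose the direction of travel near $q$ so that $\langle T_p,T_q\rangle=\cos\alpha$. Then
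\[
|T_p-T_q|^2=\sin^2\alpha+(1-\cos\alpha)^2\le(\eps w')^2+(\eps w')^4 .
\]
Lemma \ref{two} with $\Phi=\eps^2w(p)^2$ gives
\[
2\eps^2w\cL w+2(\eps w')^2\le2(\eps w')^2+2(\eps w')^4-\eps^2w^2 .
\]
That is, $w\cL w+\frac12w^2\le\eps^2(w')^4$, which contradicts \eqref{sub}.
\end{proof}

\begin{lem}\label{bounds}
Inequality \eqref{key} holds. Consequently, with $C=80\pi e^{80\pi}(100n+\sqrt{2n})$, the curve $\gamma$ has length at most $C$ and lies in the compact set $K=\{\rho\le C,\ r\ge e^{-C}\}$.
\end{lem}

\begin{proof}
Let $\Omega\subset\{r>0\}$ be the region enclosed by $\gamma$. The theorem of turning tangents, \eqref{ode} and the divergence theorem give
\begin{equation}\label{GB}
2\pi=\int_\gamma\kappa\,ds=\int_\Omega\Delta f=\int_\Omega\Big(1+\frac{n-1}{r^2}\Big)dx\,dr .
\end{equation}

We claim that if $z=p-t\nu(p)$ with $p\in\gamma$ and $0<t<w(p)/4$, then $p$ is the unique point of $\gamma$ nearest to $z$. Indeed, let $q\in\gamma$ satisfy $|q-z|\le t$. Then $|p-q|\le2t<w(p)/2$, so Lemma \ref{chord} gives $\ell(p,q)\le2|p-q|<w(p)$. Expanding $|q-z|^2\le t^2$, and then using Taylor's theorem with \eqref{curv}, we find
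\[
|p-q|^2\le2t\,|\langle q-p,\nu(p)\rangle|\le\frac{t\,\ell(p,q)^2}{w(p)}\le\frac{4t}{w(p)}\,|p-q|^2 .
\]
Hence $q=p$, as claimed.

So the map $(p,t)\mapsto p-t\nu(p)$ is injective on $\{0<t<w(p)/4\}$. Its image misses $\gamma$, and therefore lies in $\Omega$. Its Jacobian is $1-t\kappa\ge\frac12$. Since $w\le r$, the point $p-t\nu(p)$ has height at most $2r(p)$, so there
\[
\Delta f\ge1+\frac1{4r(p)^2}\ge\frac15\Big(1+\frac1{r(p)}\Big)^2=\frac1{5h(p)^2}.
\]
Keeping only this collar in \eqref{GB} gives
\[
2\pi\ge\int_\gamma\frac w4\cdot\frac12\cdot\frac1{5h^2}\,ds=\frac1{40}\int_\gamma\frac kh\,ds,
\]
which is \eqref{key}.

By \eqref{L}, $\rho\le\sqrt{2n}$ at a minimum of $\rho$, and $r\ge\sqrt{2(n-1)}>1$ at a maximum of $r$. Since $|\rho'|\le1$, inequality \eqref{key} shows that $\log(100n+\rho)$ oscillates by at most $80\pi$. Thus $100n+\rho\le C/(80\pi)$ on $\gamma$. Inserting this into \eqref{key} gives $\int_\gamma(1+1/r)\,ds\le C$. This bounds both the length and the oscillation of $\log r$ by $C$.
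\end{proof}

We can now prove Theorem \ref{thm1}. Consider a sequence of donuts in $\Sigma(n)$. Since $O(n+1)$ is compact, we may assume that they share an axis. Their profile curves are unit speed solutions $\gamma_i:\R\to K$ of \eqref{ode}, whose periods $L_i$ satisfy
\[
2\pi\big/\max_K|\nabla f|\le L_i\le C
\]
by \eqref{GB} and Lemma \ref{bounds}. As $f$ is smooth near $K$, equation \eqref{ode} bounds all derivatives of the $\gamma_i$ uniformly. Along a subsequence, then, $L_i\to L>0$ and $\gamma_i$ converges smoothly to an $L$-periodic unit speed solution $\gamma$ in $K$. The inequality of Lemma \ref{chord} passes to the limit, with $\ell$ the distance in $\R/L\mathbb Z$, so $\gamma$ is injective on $\R/L\mathbb Z$. The subsequence therefore converges smoothly, with multiplicity one, to a donut in $\Sigma(n)$.

Thus the donuts form a compact set. By Theorem \ref{thm2}, proved below, the only other element of $\Sigma(n)$ is the round sphere, so $\Sigma(n)$ is compact. Since $\lambda$ is lower semicontinuous, $\Sigma(n,\Lambda)$ is a closed subset and is compact too. For the same reason $\lambda$ attains its minimum on the set of donuts, which is nonempty by \cite{Ang}. \qed

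\section{Proof of Theorem \ref{thm2}}\label{spheres}

Now let $\gamma:[0,L]\to\{r\ge0\}$ be a profile curve joining two poles.

\begin{lem}\label{sign}
The function $x$ changes sign at most once along $\gamma$.
\end{lem}

\begin{proof}
Otherwise, after replacing $x$ by $-x$ if necessary, there are $s_1<s_2<s_3$ with $x(s_1),x(s_3)>0>x(s_2)$. Fix $0<\eta<-x(s_2)$ and put $y=x+\eta$. Consider
\[
\frac{|p-q|^2}{y_py_q},\qquad\text{where }p=\gamma(s),\quad q=\gamma(t),\quad s<s_2<t,\quad y_p,y_q>0 .
\]
The numerator has a positive lower bound, because $\gamma$ is simple and $y<0$ near $s_2$. So the quotient tends to infinity as $y_py_q\to0$, and attains a minimum $\eps>0$ at some pair $p,q$. This pair remains a local minimum when $\gamma$ is extended past the poles, since reflecting either point across the axis does not decrease the quotient.

The quotient equals $2(\cosh d-1)$, where $d$ is the distance from $p$ to $q$ in the hyperbolic metric $(dx^2+dr^2)/y^2$ on $\{y>0\}$. Hence $\gamma$ is orthogonal at $p$ and at $q$ to the hyperbolic geodesic joining them. There are two cases.
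\begin{itemize}
\item The geodesic is a semicircle with center $c\in\{y=0\}$ and radius $R$. We may take $T_p=(p-c)/R$ and $T_q=(q-c)/R$. Then $x_p'=y_p/R$ and $x_q'=y_q/R$ are nonzero, so neither point is a pole.
\item The geodesic is a line $r=\text{const}$. We may take $T_p=T_q=(0,1)$, and either both points are poles or neither is.
\end{itemize}
Since $|p-q|^2=\eps y_py_q$, in both cases $|T_p-T_q|^2=\eps x_p'x_q'$.

If neither point is a pole, apply Lemma \ref{two} with $\Phi=\eps y_py_q$. The terms involving tangents cancel, and $\cL y=-x/2$, so
\begin{equation}\label{bad}
-\tfrac\eps2(x_py_q+x_qy_p)\le-|p-q|^2 .
\end{equation}
At a pole $M$ is umbilic, so $\gamma''=-\gamma/(2n)$ by \eqref{se}. If both points are poles, the inequality $(\partial_s+\partial_t)^2(|p-q|^2-\Phi)\ge0$, multiplied by $n$, is therefore again \eqref{bad}. Substituting $x=y-\eta$ and $|p-q|^2=\eps y_py_q$ turns \eqref{bad} into $\eps\eta(y_p+y_q)\le0$, a contradiction.
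\end{proof}

To finish, note that $2H=xr'-rx'$ by \eqref{se}. Hence \eqref{L} gives
\[
(2e^{-f}H)'=e^{-f}(x\cL r-r\cL x)=(n-1)e^{-f}\,\frac xr .
\]
The function $e^{-f}H=r^{n-1}e^{-\rho^2/4}H$ vanishes at both poles, and by Lemma \ref{sign} its derivative changes sign at most once. So $H$ does not change sign, and Huisken's theorem shows that $M$ is the round sphere of radius $\sqrt{2n}$. \qed

\end{document}
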